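\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
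\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Sharp product formulas for multiplier ideals]
{Sharp product formulas for the multiplier ideals of a sum of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fa$, $\fb$ be nonzero ideals on a smooth complex variety of dimension
$n$, and let $\fm$ be the ideal of a point. We show that
$$\cJ\big((\fa+\fb)^\gamma\big)\subseteq\sum_{\alpha+\beta=\gamma}\
\sum_{s+t=n}\cJ(\fa^\alpha\fm^s)\cdot\cJ(\fb^\beta\fm^t),$$
with equality when $\fa$ and $\fb$ are in general position at the point.
Erasing the powers of $\fm$ gives Musta\c{t}\u{a}'s summation formula.
The inclusion comes from a formula which holds on every variety and involves
$n$ auxiliary functions. For suitable functions, it determines the multiplier
ideals of $\fa+\fb$ with no assumption on the position.

We also raise the exponent on the right side of Musta\c{t}\u{a}'s formula by
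an explicit amount, which is positive at every common zero where the
dimensions of $V(\fa)$ and $V(\fb)$ add up to less than $n$.
\end{abstract}

\maketitle

\section*{Introduction}

The singularities of a nonzero sheaf of ideals on a smooth complex variety $X$
are measured by its multiplier ideals (see \cite{Laz}). We need the version
for several ideals $\fc_1,\dots,\fc_m$. Choose a log resolution
$\mu\colon Y\to X$, with $\fc_i\cO_Y=\cO_Y(-F_i)$. For real numbers
$t_i\geq0$, one puts
$$\cJ(\fc_1^{t_1}\cdots\fc_m^{t_m})
=\mu_*\cO_Y\big(K_{Y/X}-\lfloor t_1F_1+\dots+t_mF_m\rfloor\big).$$

Demailly, Ein and Lazarsfeld \cite{DEL} proved that
$\cJ(\fa^\alpha\fb^\beta)\subseteq\cJ(\fa^\alpha)\cJ(\fb^\beta)$, and
Musta\c{t}\u{a} \cite{Mus} found the counterpart for sums:
\begin{equation}\label{mustata}
\cJ\big((\fa+\fb)^\gamma\big)\subseteq
\sum_{\alpha+\beta=\gamma}\cJ(\fa^\alpha)\cdot\cJ(\fb^\beta).
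\end{equation}
Takagi \cite{Tak} then showed that the left side equals
$\sum_{\alpha+\beta=\gamma}\cJ(\fa^\alpha\fb^\beta)$, and Jow and Miller
\cite{JM} extended this equality to a resolution. The terms of Takagi's sum
depend on $\fa$ and $\fb$ jointly, whereas each factor in (\ref{mustata}) is
computed from one of the two ideals alone. Bounds of the latter kind have been
extended to singular varieties, at the cost of a Jacobian factor
\cite{Tak}, \cite{Eis}. On a smooth variety these extensions give back
(\ref{mustata}).

Yet (\ref{mustata}) can be far from an equality. If $\dim X=n$, if
$\fa=\fb=\fm$ is the ideal of a point, and if $\gamma\geq2n$ is an integer,
then the two sides are $\fm^{\gamma-n+1}$ and $\fm^{\gamma-2n+1}$.
Our main result keeps the hypotheses and the product shape of
(\ref{mustata}), and removes this loss.

Let $T_1,\dots,T_k\subset X$ be smooth closed subschemes of pure codimensions
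$r_1,\dots,r_k\geq1$, with ideals $I_1,\dots,I_k$. We call them
\emph{transversal} if, near each point, those passing through the point are
defined by disjoint subsets of one system of local coordinates. We write
$I^s=I_1^{s_1}\cdots I_k^{s_k}$, and $0\leq s\leq r$ means
$0\leq s_j\leq r_j$ for all $j$.

\begin{theorem}\label{inclusion}
Let $\fa$, $\fb$ be nonzero sheaves of ideals on a smooth variety $X$, and let
$T_1,\dots,T_k$ be transversal. For every $\gamma\geq0$,
\begin{equation}\label{refined}
\cJ\big((\fa+\fb)^\gamma\big)\subseteq
\sum_{\alpha+\beta=\gamma}\ \sum_{0\leq s\leq r}
\cJ(\fa^\alpha I^s)\cdot\cJ(\fb^\beta I^{r-s}).
\end{equation}
\end{theorem}

No relation between the $T_j$ and the two ideals is assumed. Only finitely
many different ideals occur in the sum, and each is contained in a term of
(\ref{mustata}). The same statement holds for graded systems
(Corollary~\ref{graded}).

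Unlike (\ref{mustata}), the new bound is attained by every pair of ideals,
once they are put in general position relative to the $T_j$. Write
$\Af^n=V_0\times V_1\times\dots\times V_k$ as a product of vector spaces. For
$j\geq1$, let $T_j$ be the kernel of the projection to $V_j$, so that
$r_j=\dim V_j$. These subspaces are preserved by
$$G=\Aff(V_0)\times\GL(V_1)\times\dots\times\GL(V_k).$$

\begin{theorem}\label{equality}
Let $\fa$, $\fb$ be nonzero ideals on $\Af^n$. For all $g$ in a dense open
subset of $G$ and all $\gamma\geq0$, the inclusion \textup{(\ref{refined})}
for the pair $\fa$, $g^*\fb$ is an equality.
\end{theorem}

Theorem~\ref{etale} gives the local version on any smooth variety. The case
$G=\GL_n$ is the one in the abstract. The case where $G$ is a torus gives an
equality for every $\fa$ as soon as $\fb$ is monomial. We also obtain the
optimal form of the inequality $\lct(\fa+\fb)\leq\lct(\fa)+\lct(\fb)$ of
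Demailly and Koll\'ar \cite{DK}; see Corollary~\ref{threshold}.

\smallskip

One would like an equality without general position. No product formula
compatible with linear changes of coordinates can provide one
(Remark~\ref{impossible}). It becomes possible if the coordinates defining the
$T_j$ are replaced by arbitrary functions, and then smoothness is not needed
either. On any variety $X$ one has the multiplier modules
$$\cJ(\omega_X,\fc_1^{t_1}\cdots\fc_m^{t_m})
=\mu_*\omega_Y\big(-\lfloor t_1F_1+\dots+t_mF_m\rfloor\big).$$
They consist of rational forms of top degree, and we multiply them inside the
rational sections of $\omega_X^{\otimes2}$. For functions $f_1,\dots,f_n$ we
put $df=df_1\wedge\dots\wedge df_n$ and $f^s=(f_1)^{s_1}\cdots(f_n)^{s_n}$.

\begin{theorem}\label{exact}
Let $\fa$, $\fb$ be nonzero ideals on an affine variety $X$ of dimension $n$.
For algebraically independent $f_1,\dots,f_n\in\cO(X)$, set
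$$\cS_\gamma(f)=\sum_{\alpha+\beta=\gamma}\ \sum_{s\in[0,1]^n}
\cJ(\omega_X,\fa^\alpha f^s)\cdot\cJ(\omega_X,\fb^\beta f^{1-s}).$$
\begin{enumerate}
\item[(i)] For all $f$ and $\gamma$, we have
$\cJ\big(\omega_X,(\fa+\fb)^\gamma\big)\cdot df\subseteq\cS_\gamma(f)$.
\item[(ii)] One can choose $f$, depending on $\fa+\fb$, so that for all
$\gamma$
$$\cJ\big(\omega_X,(\fa+\fb)^\gamma\big)
=\{\xi\in\cJ(\omega_X)\mid \xi\cdot df\in\cS_\gamma(f)\}.$$
\end{enumerate}
\end{theorem}

Part (i) sharpens Takagi's Jacobian formula and extends it to all normal
varieties (Corollary~\ref{normal}).

\smallskip

In the last section we improve (\ref{mustata}) without auxiliary ideals. To a
nonzero ideal $\fa$ vanishing at a smooth point $x$ we attach numbers
$0\leq\ell_1(\fa)\leq\dots\leq\ell_n(\fa)$, similar to inverse
{\L}ojasiewicz exponents. We have $\ell_j(\fa)>0$ for $j>\dim_xV(\fa)$, and
for $\fa=(x_1^{N_1},\dots,x_n^{N_n})$ these numbers are the $1/N_i$.

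\begin{theorem}\label{shift}
Let $\fa$, $\fb$ be nonzero ideals vanishing at a point $x$ of a smooth
variety of dimension $n$, and let
$\delta=\sum_{i=1}^n\min\{\ell_i(\fa),\ell_{n+1-i}(\fb)\}$. There is a
neighborhood of $x$ on which, for all $\gamma\geq0$,
$$\cJ\big((\fa+\fb)^\gamma\big)\subseteq
\sum_{\alpha+\beta=\gamma+\delta}\cJ(\fa^\alpha)\cdot\cJ(\fb^\beta).$$
If $\dim_xV(\fa)+\dim_xV(\fb)<n$, then $\delta>0$.
\end{theorem}

The constant $\delta$ cannot be increased in general (Remark~\ref{sharp}).
The closest earlier result is due to Guan and Zhou \cite{GZ}. Their conditions
for equality in the Demailly--Koll\'ar inequality imply that it is strict when
$\dim_xV(\fa)+\dim_xV(\fb)<n$. Compare also the inequality for hyperplane
sections in \cite{EM}.

\bigskip

Let us describe the proofs. As in \cite{DEL} and \cite{Mus}, we extend
sections from the diagonal to $X\times X$. We do this one hypersurface
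$f_i(x)=f_i(x')$ at a time. The adjoint sequence allows a simple pole along
the hypersurface, so each step gains one power of any ideal which contains its
equation and does not vanish on it. We take the ideal $(f_i(x),f_i(x'))$.
It is a sum of ideals coming from the two factors, so Takagi's equality
distributes the gain between $\fa$ and $\fb$. For general hypersurfaces,
Bertini's theorem shows that nothing is lost, and this gives
Theorem~\ref{equality}. For Theorem~\ref{shift} we compare the equations of
the hypersurfaces with powers of $\fa(x)+\fb(x')$ instead.

\section{The summation formula on an arbitrary variety}

Varieties are reduced and irreducible, and defined over $\CC$. Let $V$ be an
affine variety. A \emph{weight} on $V$ is a formal product
$\fw=\fc_1^{t_1}\cdots\fc_m^{t_m}$ of nonzero fractional ideals, with real
exponents $t_i\geq0$. A log resolution of $\fw$ is a projective birational
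morphism $\mu\colon Y\to V$, with $Y$ smooth, such that
$\fc_i\cO_Y=\cO_Y(-F_i)$ and the union of the supports of the $F_i$ has simple
normal crossings. We call $F=\sum t_iF_i$ the divisor of $\fw$, and we view
$\cJ(\omega_V,\fw)=H^0(Y,\omega_Y(-\lfloor F\rfloor))$ as a module of rational
forms. For ideals on a smooth variety it equals $\cJ(\fw)\cdot\omega_V$.

For a rational form $\eta$ of top degree and a prime divisor $E$ over $V$,
put $A_E(\eta)=1+\ord_E(\eta)$. We use three standard facts
(see \cite[Chapter~9]{Laz}).
\begin{enumerate}
\item[(a)] A form $\eta$ lies in $\cJ(\omega_V,\fw)$ if and only if
$A_E(\eta)>\ord_E(\fw)$ for all prime divisors $E$ on one log resolution, or
equivalently for all $E$ over $V$. In particular, increasing the orders of a
weight can only make its multiplier module smaller.
\item[(b)] $H^1(Y,\omega_Y(-\lfloor F\rfloor))=0$. This is relative
Kawamata--Viehweg vanishing, as $-F$ is $\mu$-nef and $\mu$ is birational.
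The exponents may be assumed rational, because fixing $\lfloor F\rfloor$
imposes finitely many rational linear inequalities on them.
\item[(c)] Let $p,q\colon V\times V\to V$ be the projections. The module
$\cJ(\omega_{V\times V},p^*\fu\cdot q^*\fv)$ is spanned by the forms
$p^*\eta\wedge q^*\eta'$, with $\eta\in\cJ(\omega_V,\fu)$ and
$\eta'\in\cJ(\omega_V,\fv)$. This is the K\"unneth formula on a product of log
resolutions.
\end{enumerate}

A weight is \emph{trivial along} a subvariety $S$ if each of its fractional
ideals is the unit ideal at the generic point of $S$. It then restricts to a
weight on $S$, which we denote by the same letter.

\smallskip

All the inclusions of this section are consequences of the next statement.

\begin{theorem}\label{main}
Let $X$ be an affine variety of dimension $n$, let $\fa$, $\fb$ be nonzero
ideals and $\fu$, $\fv$ weights on $X$, and let $f_1,\dots,f_n\in\cO(X)$ be
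algebraically independent. For every $\gamma\geq0$,
\begin{multline*}
\cJ\big(\omega_X,\fu\fv(\fa+\fb)^\gamma\big)\cdot df\\
\subseteq\sum_{\alpha+\beta=\gamma}\ \sum_{s\in[0,1]^n}
\cJ(\omega_X,\fu\,\fa^\alpha f^s)\cdot\cJ(\omega_X,\fv\,\fb^\beta f^{1-s}).
\end{multline*}
\end{theorem}

The proof uses three lemmas. The first is the equality of \cite{Tak} and
\cite{JM}. We give an argument, since $V$ need not be $\QQ$-Gorenstein here.

\begin{lemma}\label{sum}
If $\fw$ is a weight and $\fc$, $\fd$ are nonzero ideals on an affine variety
$V$, then
$$\cJ\big(\omega_V,\fw(\fc+\fd)^\gamma\big)
=\sum_{\alpha+\beta=\gamma}\cJ(\omega_V,\fw\,\fc^\alpha\fd^\beta).$$
\end{lemma}

\begin{proof}
The inclusion ``$\supseteq$'' follows from (a). On a common log resolution
$Y$, write the divisors of $\fw$, $\fc+\fd$, $\fc$, $\fd$ as $F$, $C$, $C+P$,
$C+Q$. Then $P$ and $Q$ are effective, with disjoint supports. Choose
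$\gamma'>\gamma$ with
$\lfloor F+\gamma'C\rfloor=\lfloor F+\gamma C\rfloor$. For $s,t\geq0$ with
$s+t\leq\gamma'$, put
$$\cL(s,t)=\omega_Y\big(-\lfloor F+\gamma'C+sP+tQ\rfloor\big),\qquad
M(s,t)=H^0(Y,\cL(s,t)).$$
This is the sheaf attached to the weight
$\fw\,\fc^s\fd^t(\fc+\fd)^{\gamma'-s-t}$, so its $H^1$ vanishes by (b).
With $e=(\gamma'-s-t)/2$, consider
$$0\to\cL(s+e,t+e)\to\cL(s+e,t)\oplus\cL(s,t+e)\to\cL(s,t)\to0.$$
Away from $P$ the sheaves do not depend on the first argument, and away from
$Q$ they do not depend on the second. Hence the sequence is exact, and
$M(s,t)=M(s+e,t)+M(s,t+e)$.

Each use of this relation halves $\gamma'-s-t$. Therefore $M(0,0)$, which is
the left side in the lemma, is a finite sum of modules $M(s,t)$ with
$s+t\geq\gamma$. Such a module lies in
$\cJ(\omega_V,\fw\,\fc^\alpha\fd^\beta)$ for any $\alpha\leq s$ and
$\beta\leq t$ with $\alpha+\beta=\gamma$.
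\end{proof}

The second lemma is read off from the adjoint sequence which proves the
Restriction theorem \cite[Theorem~9.5.1]{Laz}. In the analytic setting, the
pole along the hypersurface is used in a similar way in \cite{GZ}, where one
form of the argument is credited to Demailly. Our convention for residues is
$\Res_S(\frac{dh}{h}\wedge\theta)=\theta|_S$.

\begin{lemma}\label{extension}
Let $S$ be a subvariety of codimension one in an affine variety $V$, with $V$
smooth at the generic point of $S$, and let $h\in\cO(V)$ satisfy
$\ord_S(h)=1$. Let $\fw$, $\fd$ be weights which are trivial along $S$, and
assume that $\ord_E(h)\geq\ord_E(\fd)$ for every $E$ over $V$. Then every
$\xi\in\cJ(\omega_S,\fw)$ equals $\Res_S(\eta/h)$ for some
$\eta\in\cJ(\omega_V,\fw\fd)$.
\end{lemma}

\begin{proof}
Let $Y$ be a log resolution of $\fw\,\fd\,(h)$, let $F$ be the divisor of
$\fw$, and let $S'$ be the strict transform of $S$. Then $S'\to S$ is a log
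resolution of the restriction of $\fw$, and
$\lfloor F\rfloor|_{S'}=\lfloor F|_{S'}\rfloor$. By (b) and the exact sequence
$$0\to\omega_Y(-\lfloor F\rfloor)\to\omega_Y(S'-\lfloor F\rfloor)
\to\omega_{S'}(-\lfloor F|_{S'}\rfloor)\to0,$$
the form $\xi$ is the residue of a section $\theta$ of the middle term. Put
$\eta=h\theta$. For a prime divisor $E\neq S'$ on $Y$, we have
$$A_E(\eta)=\ord_E(h)+A_E(\theta)>\ord_E(\fd)+\ord_E(\fw).$$
Also $A_{S'}(\eta)\geq1>0=\ord_{S'}(\fw\fd)$. We conclude by (a).
\end{proof}

We now iterate this along a flag ending in the diagonal. Let $X$ and $f$ be as
in Theorem~\ref{main}. Let $W\subseteq X\times X$ be an affine open subset
meeting the diagonal, and let $\Delta$ be its intersection with the diagonal,
viewed also as an open subset of $X$. Put $h_i=p^*f_i-q^*f_i$. Since
$df\neq0$, the $h_i$ form a regular system of parameters of $\cO_{W,\Delta}$.
The prime ideals $(h_1,\dots,h_i)$ of this ring define subvarieties
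$$W=S_0\supset S_1\supset\dots\supset S_n=\Delta,$$
all smooth at the generic point of $\Delta$. Let $\rho$ denote the restriction
to $\Delta$ of $2n$-forms which are regular at that point. It takes values in
rational sections of $\omega_X^{\otimes2}$, with
$\rho(p^*\eta\wedge q^*\eta')=\eta\cdot\eta'$.

\begin{lemma}\label{diagonal}
Let $\fw,\fd_1,\dots,\fd_n$ be weights on $W$ which are trivial along
$\Delta$. Assume that $\ord_E(h_i)\geq\ord_E(\fd_i)$ for every $i$ and every
divisor $E$ over $S_{i-1}$. Then
$$\cJ(\omega_\Delta,\fw)\cdot df\subseteq
\rho\big(\cJ(\omega_W,\fw\,\fd_1\cdots\fd_n)\big).$$
\end{lemma}

\begin{proof}
Start with $\xi_n\in\cJ(\omega_\Delta,\fw)$. For $i=n,\dots,1$,
Lemma~\ref{extension} gives
$\xi_{i-1}\in\cJ(\omega_{S_{i-1}},\fw\,\fd_i\cdots\fd_n)$ with
$\Res_{S_i}(\xi_{i-1}/h_i)=\xi_i$. The form $\xi_0$ is regular at the generic
point of $\Delta$, so for some $\varphi\in\cO_{W,\Delta}$ we have
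$$\xi_0=\varphi\,p^*df\wedge q^*df
=\varphi\,dh_1\wedge\dots\wedge dh_n\wedge q^*df.$$
Taking the successive residues gives $\xi_n=\varphi|_\Delta\,df$. Hence
$\rho(\xi_0)=\xi_n\cdot df$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{diagonal} with $W=X\times X$ and
$$\fw=p^*\fu\cdot q^*\fv\cdot(p^*\fa+q^*\fb)^\gamma,\qquad
\fd_i=(p^*f_i,\,q^*f_i).$$
Its hypothesis holds because $h_i\in\fd_i$. The restriction of $\fw$ to
$\Delta$ is $\fu\fv(\fa+\fb)^\gamma$. Applying Lemma~\ref{sum} to
$p^*\fa+q^*\fb$ and then to each $\fd_i$, we find that
$\cJ(\omega_W,\fw\,\fd_1\cdots\fd_n)$ equals
$$\sum_{\alpha+\beta=\gamma}\ \sum_{s\in[0,1]^n}
\cJ\big(\omega_W,\,p^*(\fu\,\fa^\alpha f^s)\cdot
q^*(\fv\,\fb^\beta f^{1-s})\big).$$
By (c), the image of this module under $\rho$ is the right side in the
theorem.
\end{proof}

Theorem~\ref{exact}(i) is the case where $\fu$ and $\fv$ are trivial. The
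smooth case follows by a choice of coordinates.

\begin{proof}[Proof of Theorem~\ref{inclusion}]
The question is local. We may assume that $X$ is affine, that $df$ generates
$\omega_X$, and, after discarding the $T_j$ which have become empty, that
$I_j=(f_i\mid i\in B_j)$ for disjoint sets $B_j$ of sizes $r_j$. Given
$\sigma\in[0,1]^n$, put $s_j=\sum_{i\in B_j}\sigma_i$. For every $E$ we have
$$\ord_E(f^\sigma)\geq\ord_E(I^s),\qquad
\ord_E(f^{1-\sigma})\geq\ord_E(I^{r-s}).$$
So (\ref{refined}) follows from Theorem~\ref{exact}(i) and (a), after dividing
by $(df)^2$.
\end{proof}

For a graded system $\fa_\bullet$ of nonzero ideals, write
$\cJ(\fa_\bullet^\alpha I^s)$ for the largest of the ideals
$\cJ(\fa_m^{\alpha/m}I^s)$. The next corollary refines the asymptotic formula
of \cite{Mus}.

\begin{corollary}\label{graded}
Let $X$ and the $T_j$ be as in Theorem~\ref{inclusion}. Let $\fa_\bullet$,
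$\fb_\bullet$ be graded systems of nonzero ideals, and put
$\fc_m=\sum_{i+j=m}\fa_i\fb_j$. Then
$$\cJ(\fc_\bullet^\gamma)\subseteq\sum_{\alpha+\beta=\gamma}\
\sum_{0\leq s\leq r}\cJ(\fa_\bullet^\alpha I^s)\cdot
\cJ(\fb_\bullet^\beta I^{r-s}).$$
\end{corollary}

\begin{proof}
Fix $m$ and let $N=m!$. The inclusions $\fa_i^{N/i}\subseteq\fa_N$ and
$\fb_i^{N/i}\subseteq\fb_N$, for $1\leq i\leq m$, give
$\ord_E(\fc_m)\geq\frac mN\ord_E(\fa_N+\fb_N)$ for all $E$. Thus
$\cJ(\fc_m^{\gamma/m})\subseteq\cJ((\fa_N+\fb_N)^{\gamma/N})$, and we apply
Theorem~\ref{inclusion}.
\end{proof}

On a normal variety, we let $\cJ(\fw)$ denote the multiplier ideal of de
Fernex and Hacon. By \cite[\S5]{dFH}, it is the largest of the ideals
$\cJ(X,B;\fw)$, where $B$ is an effective $\QQ$-divisor with $K_X+B$
$\QQ$-Cartier.

\begin{corollary}\label{normal}
Let $X$ be a normal variety of dimension $n$, with Jacobian ideal $\Jac_X$,
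and let $\fm$ be the ideal of a point. For nonzero ideals $\fa$, $\fb$ and
$\gamma\geq0$,
$$\Jac_X\cdot\cJ\big((\fa+\fb)^\gamma\big)\subseteq
\sum_{\alpha+\beta=\gamma}\ \sum_{s+t=n}
\cJ(\fa^\alpha\fm^s)\cdot\cJ(\fb^\beta\fm^t).$$
\end{corollary}

\begin{proof}
Working locally, we may assume that $X$ is closed in $\Af^N$ and that all the
coordinates lie in $\fm$. Fix a nonzero rational $n$-form $\eta_0$, and a
divisor $B$ which computes $\cJ((\fa+\fb)^\gamma)$. We may assume that
$d(\ddiv(\eta_0)+B)=\ddiv(\varphi)$ for some integer $d>0$ and some rational
function $\varphi$. With $\fu=(\varphi)^{1/d}$, the definitions give
$\cJ(X,B;\fw)\cdot\eta_0=\cJ(\omega_X,\fu\fw)$ for every $\fw$.

Let $J$ be a nonzero maximal minor of the Jacobian matrix of some $N-n$
equations of $X$; such minors generate $\Jac_X$. Let $f_1,\dots,f_n$ be the
coordinates not used in the minor. Wedging with the differentials of the
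equations defines, on the smooth locus, a map $\omega_X\to\cO_X$ which takes
$df$ to $\pm J$. Hence $\eta_1=df/J$ is nonzero and $B_1=-\ddiv(\eta_1)$ is
effective. As $K_X+B_1\sim0$, we have
$\cJ(X,B_1;\fw)\cdot\eta_1=\cJ(\omega_X,\fw)$.

Apply Theorem~\ref{main}, with $\fv$ trivial, and divide by $\eta_0\eta_1$.
This shows that $J\cdot\cJ((\fa+\fb)^\gamma)$ lies in the sum of the products
$\cJ(X,B;\fa^\alpha f^\sigma)\cdot\cJ(X,B_1;\fb^\beta f^{1-\sigma})$.
Since $f_i\in\fm$, the corollary follows with $s=\sum\sigma_i$.
\end{proof}

\begin{remark}
Use instead Theorem~\ref{main} with $\gamma=0$ and the weights
$\fu\,\fa^\alpha$, $\fb^\beta$, where now $B$ computes
$\cJ(\fa^\alpha\fb^\beta)$. The same proof gives
$\Jac_X\cdot\cJ(\fa^\alpha\fb^\beta)\subseteq\cJ(\fa^\alpha)\cJ(\fb^\beta)$
on every normal variety. Thus the additional correction term in
\cite[Theorem~3.16]{BdFF} can be omitted, a possibility raised there.
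\end{remark}

\section{Equality in the summation formula}

We keep the notation $\Af^n=V_0\times\dots\times V_k$ and $G$ from the
Introduction, and put $r_0=\dim V_0$. Let $X$ be a smooth affine variety with
an \'etale morphism $\phi\colon X\to\Af^n$. For $j\geq1$, let
$I_j\subseteq\cO_X$ be generated by the pull-backs of the linear forms on
$V_j$. For $g\in G$, put
$$X_g=\{(x,x')\in X\times X\mid\phi(x')=g\phi(x)\}.$$
Both projections $p,q\colon X_g\to X$ are \'etale, and $p^*I_j=q^*I_j$ on
$X_g$. For example, if $G=\GL_n$ and $\phi(x)=0$, then $p$ makes $X_g$ an
\'etale neighborhood of $x$, on which $q^*\fb$ is the result of applying the
linear change of coordinates $g$ to $\fb$.

\begin{theorem}\label{etale}
Let $\fa$, $\fb$ be nonzero ideals on $X$. For all $g$ in a dense open subset
of $G$, every component $Z$ of $X_g$, and all $\gamma\geq0$, the inclusion
\textup{(\ref{refined})} for the ideals $p^*\fa$, $q^*\fb$ and $p^*I_j$ on $Z$
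is an equality.
\end{theorem}

\begin{proof}
On $W=X\times X$, put $\fc=p^*\fa+q^*\fb$, $\fd_0=\cO_W$, and
$\fd_j=p^*I_j+q^*I_j$ for $j\geq1$. Let $L_j\subset\cO(W)$ be spanned by the
pull-backs, via $p$ and via $q$, of the linear forms on $V_j$, together with
the constants when $j=0$. Then $L_j$ generates $\fd_j$.

Let $X^\circ\subseteq X$ be the complement of the zero loci of $\fa$, $\fb$
and the $I_j$. Take a log resolution $\mu\colon Y\to W$ of $\fc$ and the
$\fd_j$ which is an isomorphism over $X^\circ\times X^\circ$, and let $C$ be
the divisor of $\fc$.

Choose $r_j$ general elements of $L_j$ for each $j\geq0$, and call all of them
together $h_1,\dots,h_n$. Solving these linear equations for $\phi(x')$ shows
that they generate the ideal of $X_g$ for some $g\in G$. The map from
$(h_1,\dots,h_n)$ to $g$ is dominant, so a general $g$ arises in this way.
Write $\ddiv(\mu^*h_i)=D_i+H_i$, where $D_i$ is the divisor of the
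corresponding $\fd_j$. Each $H_i$ is a general member of a base point free
system. By Bertini's theorem, the $H_i$ are smooth, and they meet each other
and the strata of $C$ transversally.

Both projections $Z\to X$ are dominant, so $Z$ meets
$X^\circ\times X^\circ$. Its strict transform $Z'$ is therefore a connected
component of $H_1\cap\dots\cap H_n$. Hence $Z'\to Z$ is a log resolution of
$\fc\cO_Z$, and
$\lfloor\gamma C\rfloor|_{Z'}=\lfloor\gamma C|_{Z'}\rfloor$.

Let $\eta\in\cJ(\omega_W,\fc^\gamma\fd_1^{r_1}\cdots\fd_k^{r_k})$. This means
that $\eta$ is a section of $\omega_Y(-\lfloor\gamma C\rfloor-\sum D_i)$. Then
$\eta/(h_1\cdots h_n)$ is a section of
$\omega_Y(\sum H_i-\lfloor\gamma C\rfloor)$, and its iterated residue on $Z'$
is a section of $\omega_{Z'}(-\lfloor\gamma C|_{Z'}\rfloor)$. The same residue
identifies $\omega_W|_Z$ with $\omega_Z$, so we obtain
$$\cJ(\fc^\gamma\fd_1^{r_1}\cdots\fd_k^{r_k})\cdot\cO_Z
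\subseteq\cJ\big((\fc\cO_Z)^\gamma\big).$$
By (a) and (c), the left side contains
$p^*\cJ(\fa^\alpha I^s)\cdot q^*\cJ(\fb^\beta I^{r-s})\cdot\cO_Z$ whenever
$\alpha+\beta=\gamma$ and $0\leq s\leq r$. Multiplier ideals commute with
\'etale pull-back, so these products are the terms on the right side of
(\ref{refined}) on $Z$. This proves the inclusion opposite to
(\ref{refined}).
\end{proof}

Theorem~\ref{equality} is the case $X=\Af^n$, $\phi=\mathrm{id}$, in which
$X_g$ is the graph of~$g$.

\smallskip

We record the consequence for log canonical thresholds. Let $x$ be a point of
a smooth variety of dimension $n$, with ideal $\fm$, and let
$0\neq\fa\subseteq\fm$. For $0\leq s\leq n$, put
$$c_s(\fa)=\min_E\frac{1+\ord_E(K_{Y/X})-s\ord_E(\fm)}{\ord_E(\fa)}.$$
Here $Y$ is a log resolution of $\fa\fm$, and $E$ runs over the components of
the divisor of $\fa$ whose image contains $x$. The ideal
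$\cJ(\fa^\alpha\fm^s)$ is trivial at $x$ exactly when $\alpha<c_s(\fa)$. The
function $s\mapsto c_s(\fa)$ is continuous and nonincreasing, it is positive
for $s<n$, and $c_0(\fa)=\lct_x(\fa)$, $c_n(\fa)=0$.

\begin{corollary}\label{threshold}
For nonzero ideals $\fa,\fb\subseteq\fm$, we have
$$\lct_x(\fa+\fb)\leq\max_{s+t=n}\big(c_s(\fa)+c_t(\fb)\big).$$
If $x$ is the origin of $\Af^n$, then the right side equals
$\lct_x(\fa+g^*\fb)$ for general $g\in\GL_n$.
\end{corollary}

\begin{proof}
Take $k=1$ and $T_1=\{x\}$. The right side of (\ref{refined}) is trivial at
$x$ if and only if one of its terms is. This happens if and only if
$\gamma<c_s(\fa)+c_{n-s}(\fb)$ for some $0<s<n$, that is, if and only if
$\gamma$ is smaller than the displayed maximum. Now use
Theorems~\ref{inclusion} and~\ref{equality}, and note that
$c_t(g^*\fb)=c_t(\fb)$.
\end{proof}

For a cusp in the plane, $c_s=\min\{(5-2s)/6,\,(2-s)/2\}$. So for two cusps at
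the same point the corollary gives the optimal bound $1$, while
(\ref{mustata}) gives $5/3$.

\begin{remark}\label{impossible}
Suppose that, for all pairs of ideals on $\Af^n$ with $n\geq2$, we had a
formula $\cJ(\fa+\fb)=\sum_iP_i(\fa)\,Q_i(\fb)$, where the ideals $Q_i(\fb)$
satisfy $Q_i(g^*\fb)=g^*Q_i(\fb)$ for $g\in\GL_n$. Then the triviality of
$\cJ(\fa+g^*\fb)$ at the origin would not depend on $g$. But for
$\fa=\fb=(x_1)$, this ideal is $(x_1)$ when $g=1$ and is trivial for general
$g$. So general position cannot be removed by changing the factors in an
equivariant way.
\end{remark}

We turn to the exact formula for an arbitrary pair.

\begin{proof}[Proof of Theorem~\ref{exact}\textup{(ii)}]
Let $Y\to X$ be a log resolution of $\fa+\fb$, with divisor $F$. We first find
algebraically independent $f_i\in\cO(X)$ such that
\begin{equation}\label{adapted}
A_E(df)=\ord_E(f_1\cdots f_n)\quad\text{for every component $E$ of $F$.}
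\end{equation}
The variety $Y$ is the blow-up of an ideal $\fc$. After multiplying $\fc$ by
$\fa+\fb$, we may assume that $\ord_E(\fc)>0$ for all components $E$ of $F$.
Let $u_i$ be generators of $\fc$, let $x_l$ be generators of the algebra
$\cO(X)$, and let $L\subset\fc$ be spanned by the $u_i$ and the $u_ix_l$.
Then $L$ embeds $Y$ in a projective space.

Take $f_1,\dots,f_n\in L$ general. For each $E$ we have
$\ord_E(f_i)=\ord_E(\fc)$, and $f_2/f_1,\dots,f_n/f_1$ restrict to a
transcendence basis of $\CC(E)$. Therefore
$$\frac{df}{f_1\cdots f_n}
=d\log f_1\wedge d\log(f_2/f_1)\wedge\dots\wedge d\log(f_n/f_1)$$
has a simple pole along $E$, with nonzero residue. This proves
(\ref{adapted}) and shows that $df\neq0$. (If $F=0$, any algebraically
independent functions will do.)

Now let $\xi\in\cJ(\omega_X)$ be such that $\xi\cdot df\in\cS_\gamma(f)$, and
let $E$ be a component of $F$. If $\eta\in\cJ(\omega_X,\fa^\alpha f^s)$ and
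$\eta'\in\cJ(\omega_X,\fb^\beta f^{1-s})$, with $\alpha+\beta=\gamma$, then
$$A_E(\eta)+A_E(\eta')>\gamma\ord_E(\fa+\fb)+\ord_E(f_1\cdots f_n).$$
As $\xi\cdot df$ is a finite sum of such products $\eta\cdot\eta'$, the same
lower bound holds for $A_E(\xi)+A_E(df)$. By (\ref{adapted}), we get
$A_E(\xi)>\gamma\ord_E(\fa+\fb)$. This inequality also holds for the other
prime divisors on $Y$, because $\xi$ is regular on $Y$. Thus
$\xi\in\cJ(\omega_X,(\fa+\fb)^\gamma)$. The opposite inclusion is part (i).
\end{proof}

\section{Raising the exponent}

Fix a point $x$ on a smooth variety $X$ of dimension $n$. For a prime divisor
$E$ on a smooth variety $Y$, let $\Lambda_E$ be the stalk of
$\Omega^1_Y(\log E)$ at the generic point of $E$. It is a free module over the
discrete valuation ring $\cO_{Y,E}$, and it contains $d\log u$ for every
nonzero rational function $u$.

Suppose that $E$ lies over $X$, with center $x$, and let $t$ be a uniformizer
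of $\cO_{Y,E}$. There are a basis $\lambda_1,\dots,\lambda_n$ of $\Lambda_E$
and unique integers $w_1(E)\leq\dots\leq w_n(E)$ such that the submodule
generated by $\Omega^1_{X,x}$ has basis $t^{w_j(E)}\lambda_j$. These are
analogues of the exponents of Hsiang and Pati \cite{HP}. For a monomial
valuation they are the weights of the coordinates. For a nonzero ideal $\fa$
vanishing at $x$, we define
$$\ell_j(\fa)=\inf_E\frac{w_j(E)}{\ord_E(\fa)},$$
where $E$ runs over the divisors with center $x$.

\begin{proposition}\label{ell}
\textup{(i)} If $j>\dim_xV(\fa)$, then $\ell_j(\fa)>0$.

\textup{(ii)} If $\fa=(x_1^{N_1},\dots,x_n^{N_n})$ in coordinates centered at
$x$, with $N_1\geq\dots\geq N_n$, then $\ell_j(\fa)=1/N_j$.
\end{proposition}

\begin{proof}
(i) Shrink $X$ so that $\dim V(\fa)<j$. Let $Y$ be a log resolution of $\fa$,
let $D$ be the support of its divisor, and let $N$ be the largest coefficient
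of that divisor. The pull-back of a $j$-form on $X$ restricts to zero on each
component of $D$, so it is a section of $\Omega_Y^j(\log D)(-D)$. Its order in
$\bigwedge^j\Lambda_E$ is therefore at least $\ord_E(D)$. The least order of
such a form is $w_1(E)+\dots+w_j(E)$. Hence
$jw_j(E)\geq\ord_E(D)\geq\ord_E(\fa)/N$.

(ii) Put $e=\lceil\ord_E(\fa)/N_j\rceil$. For $i\geq j$ we have
$\ord_E(x_i)\geq e$, so $dx_i=x_i\,d\log x_i$ lies in $t^e\Lambda_E$. Thus the
submodule of $\Lambda_E/t^e\Lambda_E$ generated by $\Omega^1_{X,x}$ needs at
most $j-1$ generators, which means that $w_j(E)\geq e$. The monomial valuation
with weights proportional to the $1/N_i$ attains the bound $1/N_j$.
\end{proof}

Now let $\fa$ and $\fb$ be as in Theorem~\ref{shift}. List the $2n$ numbers
$\ell_i(\fa)$, $\ell_i(\fb)$ in increasing order as
$\tau_1\leq\dots\leq\tau_{2n}$. Since $\ell_i(\fa)$ increases with $i$ and
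$\ell_{n+1-i}(\fb)$ decreases, the minimum of any one of these $n$ pairs is at
most the maximum of any other. Hence
$$\delta=\tau_1+\dots+\tau_n.$$
On $X\times X$, put $z=(x,x)$ and $\fc=p^*\fa+q^*\fb$.

\begin{lemma}\label{count}
Let $F$ be a divisor over $X\times X$ with center $z$. Let $y_1,\dots,y_k$ be
functions which are regular at $z$ and vanish there. Assume that they have the
same order $e$ along $F$, and that $y_2/y_1,\dots,y_k/y_1$ restrict to
algebraically independent functions on $F$. Then $e\geq\tau_k\ord_F(\fc)$.
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer for $F$, and let $M$ be the submodule of
$\Lambda_F/t^{e+1}\Lambda_F$ generated by $\Omega^1_{X\times X,z}$. The form
$d\log y_1$ has residue $e\neq0$. The forms $d\log(y_i/y_1)$, for $i\geq2$,
have residue zero and linearly independent restrictions to $F$. So the
$d\log y_i$ are independent in $\Lambda_F/t\Lambda_F$, and the $dy_i$ span a
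subspace of dimension $k$ in $t^e\Lambda_F/t^{e+1}\Lambda_F$. Over a discrete
valuation ring, a submodule never needs more generators than the ambient
module. It follows that $M$ needs at least $k$ generators.

Write $M=M_1+M_2$, where $M_1$ and $M_2$ are generated by $p^*\Omega^1_{X,x}$
and $q^*\Omega^1_{X,x}$. The restriction of $\ord_F$ to $\CC(X)$ via $p$ is
centered at $x$, and its residue field has transcendence degree at least
$(2n-1)-n=n-1$. By \cite[Lemma~2.45]{KM}, it equals $m\cdot\ord_E$ for an
integer $m>0$ and a divisor $E$ with center $x$. Since $p^*$ maps $\Lambda_E$
into $\Lambda_F$, the module $M_1$ is generated by one element for each index
$j$ with $mw_j(E)\leq e$. For such $j$,
$$\ell_j(\fa)\ord_F(\fc)\leq\ell_j(\fa)\,m\ord_E(\fa)\leq mw_j(E)\leq e.$$
The same argument applies to $M_2$ and $\fb$. Therefore at least $k$ of the
numbers $\tau_i$ are at most $e/\ord_F(\fc)$.
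\end{proof}

\begin{proof}[Proof of Theorem~\ref{shift}]
We may assume that $X$ is affine, with coordinates $x_1,\dots,x_n$. Let $L$ be
the span of the $p^*x_i-q^*x_i$, and let $W$ be an affine neighborhood of $z$
on which $L$ generates the ideal of the diagonal $\Delta$. Take a log
resolution $\mu\colon Y\to W$ of the ideal of $\Delta$, of $\fc$, and of the
ideal of $z$, which is an isomorphism away from $\Delta\cup V(\fc)$. Let $D$
and $C$ be the divisors of the first two ideals. The space $L$ defines a
morphism $\psi\colon Y\to\PP^{n-1}$.

Let $f_1,\dots,f_n$ be general linear combinations of the $x_i$, so that the
$h_i=p^*f_i-q^*f_i$ form a general basis of $L$. Write
$\ddiv(\mu^*h_i)=D+H_i$. Then $Y_k=H_1\cap\dots\cap H_k$ is the inverse image
under $\psi$ of a general linear subspace of codimension $k$, and $Y_0=Y$.
We claim that if $1\leq k\leq n$ and a component $E$ of $C$ meets
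$Y_{k-1}\cap\mu^{-1}(z)$, then
\begin{equation}\label{claim}
\ord_E(D)\geq\tau_k\ord_E(C).
\end{equation}

Indeed, there are a component $E'$ of the divisor $\mu^{-1}(z)$, possibly
equal to $E$, and a component $B$ of $E\cap E'$ which meets $Y_{k-1}$. There
are only finitely many possible $B$, so the generality of the $h_i$ forces
$\dim\psi(B)\geq k-1$. Hence there are $y_1,\dots,y_k\in L$, each generating
$\cO_Y(-D)$ at the generic point of $B$, such that $y_2/y_1,\dots,y_k/y_1$ are
algebraically independent on $B$. Lemma~\ref{count} now gives
$\ord_F(D)\geq\tau_k\ord_F(C)$ for every divisor $F$ whose center on $Y$ is
$B$. If $E=E'$, we take $F=E$. Otherwise we take the monomial valuation with
weights $N$ and $1$ along $E$ and $E'$, and obtain
$$N\ord_E(D)+\ord_{E'}(D)\geq\tau_k\big(N\ord_E(C)+\ord_{E'}(C)\big).$$
Letting $N\to\infty$ proves (\ref{claim}).

If a pair $(E,k)$ violates (\ref{claim}), then the closed set
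$\mu(E\cap Y_{k-1})$ does not contain $z$. After shrinking $W$, we may
therefore assume that $D-\tau_kC$ is effective near $Y_{k-1}$ for every $k$.
Consider the flag $S_0\supset\dots\supset S_n$ of Lemma~\ref{diagonal}. The
variety $S_{k-1}$ lies in neither $\Delta$ nor $V(\fc)$, and its strict
transform is contained in $Y_{k-1}$. So along every divisor over $S_{k-1}$,
the order of $h_k$ is at least $\tau_k$ times the order of $\fc$.

Apply Lemma~\ref{diagonal} with $\fw=\fc^\gamma$ and $\fd_k=\fc^{\tau_k}$.
As $df$ generates $\omega_X$, we get
$$\cJ\big((\fa+\fb)^\gamma\big)\subseteq
\cJ(\fc^{\gamma+\delta})\cdot\cO_\Delta$$
on the neighborhood $\Delta$ of $x$. By Lemma~\ref{sum} and (c), the right
side is $\sum_{\alpha+\beta=\gamma+\delta}\cJ(\fa^\alpha)\cJ(\fb^\beta)$.

Finally, by Proposition~\ref{ell}(i), at most $\dim_xV(\fa)+\dim_xV(\fb)$ of
the $\tau_i$ vanish. If this number is less than $n$, then $\tau_n>0$.
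\end{proof}

\begin{remark}\label{sharp}
An inclusion as in Theorem~\ref{shift}, for all $\gamma$, implies
$$\lct_x(\fa+\fb)\leq\lct_x(\fa)+\lct_x(\fb)-\delta.$$
Let $\fa=(x_1^{N_1},\dots,x_n^{N_n})$ and $\fb=(x_1^{M_1},\dots,x_n^{M_n})$,
for any positive integers $N_1\geq\dots\geq N_n$ and $M_1\leq\dots\leq M_n$.
Then $\delta=\sum\min\{1/N_i,1/M_i\}$ by Proposition~\ref{ell}(ii), while
$\lct_x(\fa+\fb)=\sum\max\{1/N_i,1/M_i\}$. So the inequality is an equality,
and no larger $\delta$ works for these pairs. We do not claim that $\delta$ is
optimal for every pair.
\end{remark}

\begin{remark}
In Theorem~\ref{shift}, one cannot replace the $\ell_j$ by the inverses of the
usual {\L}ojasiewicz exponents of general linear sections through $x$.
On $\Af^7$, with coordinates $x_1,x_2,x_3,y_1,y_2,y_3,u$, let
$$\fa=(x_i^2+uy_i,\ y_i^2\mid1\leq i\leq3),\qquad\fb=(x_1,x_2,x_3).$$
The ideal $\fa$ is generated by quadrics and vanishes only on the $u$-axis, so
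its inverse exponents at the origin are $0$ once and $1/2$ six times. Those of
$\fb$ are $0$ four times and $1$ three times. The seven smallest of these
numbers add up to $1$. At any other point of the $u$-axis, the functions
$x_i$, $y_i'=x_i^2+uy_i$ and $u$ are coordinates, and
$\fa=(y_i',x_i^4\mid1\leq i\leq3)$. There $\lct(\fa)=15/4$, $\lct(\fb)=3$ and
$\lct(\fa+\fb)=6$. Hence the exponent cannot be raised by more than $3/4$ on
any neighborhood of the origin.
\end{remark}

\end{document}
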